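\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\com}{\operatorname{com}}
\newcommand{\step}[1]{\medskip\noindent{\sc Step} #1.}

\begin{document}

\title{Quasilinear SPDEs via frozen Littlewood--Paley blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Otto and Weber on small
space-time periodic solutions of
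\[
\partial_2u-P\big(a(u)\partial_1^2u+\sigma(u)f\big)=0,
\]
where $f$ is a Gaussian distribution of parabolic regularity $\alpha-2$ and $\alpha>\frac23$.

The deterministic part rests on one identity, obtained by freezing the coefficients in a
single dyadic block. It turns the equation into a contraction for $u$ and the resonant part of
the two products, on a ball which does not depend on the noise. Existence, uniqueness and
stability follow together.

The stochastic part is a second moment calculation. It shows that the original assumption on
the covariance has to be supplemented by the condition $\lambda_1>-\frac32$ on the spatial
exponent. We prove the theorem under this condition, and we prove that it is false whenever
the condition is violated.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the equation
\begin{equation}\label{eq}
\partial_2u-P\big(a(u)\partial_1^2u+\sigma(u)f\big)=0
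\end{equation}
for a function $u$ of period one in the space variable $x_1$ and in the time variable $x_2$.
The operator $P$ subtracts the mean, and $f$ has parabolic H\"older regularity $\alpha-2$ with
$\frac23<\alpha<1$. One expects $u$ to be only $\alpha$-H\"older continuous, so neither product
has a classical meaning. Otto and Weber \cite{OW} solved \eqref{eq} by comparing $u$ with the
mean-free periodic solutions of
\begin{equation}\label{v}
(\partial_2-a_0\partial_1^2)v(\cdot,a_0)=Pf .
\end{equation}
Their proof passes through two reconstruction lemmas, a Schauder theory for modelled functions,
and a linear theory whose stability is obtained by interpolating between sets of data. Our aim
is to reach their conclusion without these steps.

\medskip

We decompose $u=\sum_ju_j$ into dyadic blocks in space-time frequency. The only undefined part
of the products is their resonant part $\Theta$, in which the two factors have comparable
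frequencies. If $\Theta$ has regularity $2\alpha-2$, each block satisfies
\[
\partial_2u_j-a(u)\partial_1^2u_j-\sigma(u)f_j=O(2^{j(2-2\alpha)}).
\]
On a single block, the operator with coefficient frozen at $x$ is inverted by a kernel of width
$2^{-j}$. This gives
\[
u_j(x)=\sigma(u(x))\,v_j(x,a(u(x)))+O(2^{-2\alpha j}),
\]
with an explicit formula for the error. We insert this into the sum which defines $\Theta$.
The errors contribute $O(2^{j(2-3\alpha)})$, so they are summable in the supremum norm. The
main term is a resonant product of Gaussian fields, with a parameter evaluated at $u$. Thus
$\Theta$ is an explicit function of $(u,\Theta)$, and we solve for this pair by the contraction
principle.

\medskip

We now state the results. The non-linearities are smooth and satisfy, for some $\lambda>0$,
\begin{equation}\label{nonlin}
\lambda\le a\le\tfrac1\lambda,\qquad|\sigma|\le1,\qquad
|a^{(n)}|,|\sigma^{(n)}|\le\tfrac1\lambda\quad(n=1,2,3).
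\end{equation}
The noise is the real stationary Gaussian distribution
$f=\sum_{k\in(2\pi\Z)^2}\hat C(k)^{1/2}Z_ke^{ik\cdot x}$. Here $\hat C$ is even, the $Z_k$ are
centered and jointly Gaussian with $Z_{-k}=\bar Z_k$ and
$\langle Z_k\bar Z_\ell\rangle=\delta_{k\ell}$, and $\langle\cdot\rangle$ is the expectation.
As in \cite{OW} we assume
\begin{equation}\label{cov}
\begin{gathered}
\hat C(k)\le(1+|k_1|)^{-\lambda_1}(1+|k_2|)^{-\lambda_2/2},\\
\lambda_1<1,\qquad\lambda_2<2,\qquad\lambda_1+\lambda_2=2\alpha'-1,\qquad
\tfrac23<\alpha<\alpha'<1 .
\end{gathered}
\end{equation}
Let $\varphi$ be a Schwartz function of integral one and define $\varphi_\eps$ by
$\hat\varphi_\eps(k)=\hat\varphi(\eps^{1/4}k_1,\eps^{1/2}k_2)$. We set
$f^\eps=\varphi_\eps*f$ and $v^\eps=\varphi_\eps*v$. The counterterm is
\[
c^\eps(z):=(\sigma'\sigma)(z)\big\langle v^\eps(\cdot,a(z))f^\eps\big\rangle
+(a'\sigma^2)(z)\big\langle v^\eps(\cdot,a(z))\,\partial_1^2v^\eps(\cdot,a(z))\big\rangle,
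\]
and the renormalized equation with noise amplitude $\eta>0$ reads
\begin{equation}\label{ren}
\partial_2u^\eps-P\big(a(u^\eps)\partial_1^2u^\eps+\sigma(u^\eps)\eta f^\eps
-\eta^2c^\eps(u^\eps)\big)=0 .
\end{equation}
We write $[\cdot]_\alpha$ for the parabolic H\"older semi-norm.

\begin{theorem}\label{T1}
Assume \eqref{nonlin}, \eqref{cov} and $\lambda_1>-\frac32$. There are a constant
$\delta=\delta(\lambda,\alpha)\in(0,1]$ and a random $\eta_0>0$, with
$\langle\eta_0^{-p}\rangle<\infty$ for all $p<\infty$, such that the following holds almost surely.

For all $\eta\le\eta_0$ and $\eps\in(0,1]$, equation \eqref{ren} has exactly one smooth,
periodic, mean-free solution with $[u^\eps]_\alpha\le\delta$. As $\eps\downarrow0$, these solutions
converge uniformly and in $[\cdot]_\alpha$ to a limit $u$, which does not depend on $\varphi$.
\end{theorem}

The limit has the intrinsic description given in \cite[Theorem 1.2]{OW}. We recall the notions
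involved in Definition \ref{Dmod}.

\begin{theorem}\label{T2}
Almost surely, $u$ is the only periodic mean-free function with $[u]_\alpha\le\delta$ which is
modelled after $\eta v$ and solves
$\partial_2u=P(a(u)\diamond\partial_1^2u+\sigma(u)\diamond\eta f)$.
\end{theorem}

Theorem \ref{T1} is \cite[Theorem 1.1]{OW}, with the normalization of the mean made explicit
and with the additional hypothesis $\lambda_1>-\frac32$. This hypothesis is automatic if
$\alpha'\ge\frac34$, and also if $\lambda_2=0$, the case of noise which is white in time.
However, \eqref{cov} allows every $\lambda_1>-\frac53$, and the result is claimed in \cite{OW}
for this whole range. In the part of the range which we leave out, it is false.

\begin{proposition}\label{Pfalse}
Let the exponents be as in \eqref{cov}, with $\lambda_1\le-\frac32$. There are $a$, $\sigma$ and
$\hat C$ satisfying \eqref{nonlin} and \eqref{cov} for which no random $\eta_0>0$ has the following
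property: almost surely, for all $\eta\le\eta_0$ and $\eps\in(0,1]$, equation \eqref{ren} has a
smooth periodic mean-free solution with $[u^\eps]_\alpha\le1$.
\end{proposition}

The gap is in Step 3 of the proof of \cite[Lemma 4.3]{OW}, where the convergence of an integral
at infinity is inferred from its homogeneity. In the strip $|\ell_2|\le1$ the integrand decays
only like $|\ell_1|^{-4-2\lambda_1}$. This is an instance of the variance blowup discussed by
Hairer \cite{H}. The main deterministic result \cite[Theorem 3.9]{OW} is not affected, and we
recover it in full in Corollary \ref{COW}.

\medskip

We finally comment on earlier work. The parametric model \eqref{v}, and the idea of freezing
the coefficients in a mollified equation, are due to \cite{OW}. The splitting of products and the
linearization of compositions go back to Bony \cite{B}. Their use for singular equations, with
the resonant product as additional datum, is due to Gubinelli, Imkeller and Perkowski
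\cite{GIP}. Lemmas \ref{Lprod} and \ref{Lcomp} below are variants of their basic estimates.

The closest work is that of Furlan and Gubinelli \cite{FG}. They also isolate the resonant term,
compare blocks pointwise, and evaluate a parametric resonant product at the solution. They do so
through an ansatz built from a time-smoothed non-linear paraproduct, which has to be commuted
with the parabolic operator and with the resonant product. Here there is no ansatz, and the
identity of Lemma \ref{Lfreeze} replaces these commutator estimates.

Kernels frozen at the point of evaluation appear in the work of Gerencs\'er and Hairer
\cite{GH}, which relies on regularity structures. Treating evaluation at $u(x)$ as a linear form
is a known device, see \cite{FG,GH,OSSW}. A general dictionary between local expansions and
Littlewood--Paley theory was given by Martin and Perkowski \cite{MP}. Further approaches can be
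found in \cite{BDH,BM,BHK}. Many of these articles treat initial value problems or rougher
noise. We do neither, and our use of space-time blocks takes advantage of the periodicity in time.

Apart from elementary Fourier analysis, the only outside result we need is the equivalence of
moments in a Wiener chaos. The proof of Theorem \ref{T1} does not use the appendix.

\section{Setup}

Functions are periodic unless they visibly contain an affine term. We write $\|\cdot\|$ for the
supremum norm and
\[
d(x,y):=|x_1-y_1|+|x_2-y_2|^{1/2},\qquad
[w]_\alpha:=\sup_{x\ne y}\frac{|w(x)-w(y)|}{d^\alpha(x,y)} .
\]
Averaging over a cell centered at $x$ shows that $\|w\|\le[w]_\alpha$ if $w$ is mean-free. We may
assume $\lambda\le\frac12$. In deterministic estimates, the constant in $\lesssim$ depends only
on $\lambda$ and $\alpha$, and $\approx$ means that $\lesssim$ holds in both directions.

\medskip

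Frequencies are measured by $|k|:=(k_1^4+k_2^2)^{1/4}$, which satisfies the triangle inequality.
Fix a smooth non-increasing function $\chi$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$.
Let $S_j$ be the Fourier multiplier $\chi(2^{-j}|k|)$ for $j\ge0$, and $S_j:=0$ for $j<0$.
The blocks of a distribution $g$ are
\[
g_j:=\Delta_jg,\qquad\Delta_j:=S_j-S_{j-1}\qquad(j\ge0).
\]
For $j\ge1$ the spectrum of $g_j$ lies in the annulus $2^{j-1}\le|k|\le2^{j+1}$. The block $g_0$ is
the mean of $g$, because $|k|>2$ on $(2\pi\Z)^2\setminus\{0\}$.

We say that kernels $K_j$ on $\R^2$ have \emph{order} $m$ if
\[
\int|K_j(y)|\,d^\beta(y,0)\,dy\lesssim2^{j(m-\beta)}\qquad(0\le\beta\le4).
\]
By scaling, the kernels of $S_j$ and $\Delta_j$ have order $0$, and applying $\partial_1$ or
$\partial_2$ to them raises the order by $1$ or $2$. For $j\ge1$ and
$a_0\in[\lambda,\frac1\lambda]$, let $G_j(\cdot,a_0)$ be the kernel with symbol
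\[
\frac{\chi(2^{-j-1}|k|)-\chi(2^{2-j}|k|)}{ik_2+a_0k_1^2}.
\]
It inverts $\partial_2-a_0\partial_1^2$ on the $j$-th annulus. Again by scaling, $G_j$ has order
$-2$ and $\partial_1^2G_j$ has order $0$, and so do their derivatives in $a_0$.

\medskip

For a sequence of functions $r=(r_j)$ we set $\|r\|_s:=\sup_j2^{js}\|r_j\|$. Applied to the blocks
of $g$, this defines the norm $\|g\|_s$ of the space $\C^s$. The kernel bounds give the usual
estimates
\[
\|w\|_\alpha\approx\|w\|+[w]_\alpha,\qquad\|w-S_jw\|\lesssim2^{-j\alpha}[w]_\alpha,\qquad
\|S_jg\|\lesssim2^{-js}\|g\|_s\quad(s<0).
\]
We put $L:=\partial_2-a(0)\partial_1^2$ and write $L^{-1}g$ for the mean-free solution of $Lw=Pg$.
Its blocks are $G_j(\cdot,a(0))*g_j$, so $L^{-1}$ maps $\C^{s-2}$ to $\C^s$.

The same notation applies to distributions with values in a Banach space. A \emph{family}
$Q=Q(x,z)$ is a distribution in $x$ with values in the space $C^n_b(\R)$ of functions of $z$, and
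$\|Q\|_{s,n}$ is its $\C^s$-norm. We write $Q_j(\cdot,u)$ for $x\mapsto Q_j(x,u(x))$. Blocks and
derivatives are always taken before $u$ is substituted. To $f$ we associate the families
\begin{equation}\label{VW}
V(\cdot,z):=\sigma(z)v(\cdot,a(z)),\qquad
W(\cdot,z):=a'(z)\partial_1^2V(\cdot,z)+\sigma'(z)f .
\end{equation}
They are linear in $f$, and since $v_j=G_j*f_j$ they satisfy
$\|V\|_{\alpha,2}+\|W\|_{\alpha-2,2}\lesssim\|f\|_{\alpha-2}$.

\section{Deterministic Analysis}

In this section $u$ and $\tilde u$ are mean-free, with $[u]_\alpha,[\tilde u]_\alpha\le1$.
Smoothness of $a$ and $\sigma$ beyond $C^3$ is used only in Corollary \ref{Csmooth}.

We write $i\sim j$ if $i\ge1$ and $|i-j|\le2$, and split products into
\[
\Lambda(w,g):=\sum_{i\not\sim j}w_ig_j\qquad\text{and}\qquad w\circ g:=\sum_{i\sim j}w_ig_j .
\]
Note that $\Lambda(1,g)=g$. The first part is always defined, and on each block it acts almost
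as multiplication by $w$.

\begin{lemma}\label{Lprod}
Let $s\in\{\alpha-2,2\alpha-2\}$ and $\com_j(w,g):=\Delta_j\Lambda(w,g)-wg_j$. Then
\begin{equation}\label{com}
\|\com(w,g)\|_{s+\alpha}\lesssim[w]_\alpha\|g\|_s,\qquad
\|\Lambda(w,g)\|_s\lesssim\|w\|_\alpha\|g\|_s .
\end{equation}
For $s=2\alpha-2$ the series $w\circ g$ converges uniformly, and
$w\cdot g:=\Lambda(w,g)+w\circ g$ satisfies $\|w\cdot g\|_s\lesssim\|w\|_\alpha\|g\|_s$. All this
remains true if $w$ and $g$ take values in Banach spaces with a bounded bilinear product.
\end{lemma}

We use the last statement to substitute $u$ into a family. Let $E_u(x)$ be the linear form
$\phi\mapsto\phi(u(x))$. Then $E_u\cdot Q$ plays the role of $Q(\cdot,u)$, and the two agree if $Q$
is smooth in $x$.

\begin{lemma}\label{Lcomp}
i) We have $[\phi(u)]_\alpha\le\|\phi'\|[u]_\alpha$ and
$\|\phi(u)-\phi(\tilde u)\|_\alpha\lesssim\|\phi\|_{C^2_b}\|u-\tilde u\|_\alpha$. Moreover
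\begin{equation}\label{EQ}
\|E_u\cdot Q\|_{2\alpha-2}\lesssim\|Q\|_{2\alpha-2,1},\qquad
\|(E_u-E_{\tilde u})\cdot Q\|_{2\alpha-2}\lesssim\|u-\tilde u\|_\alpha\|Q\|_{2\alpha-2,2}.
\end{equation}
ii) For $\phi\in\{a,\sigma\}$ and $j\ge1$ let $\tau^\phi_j(u):=\Delta_j\phi(u)-\phi'(u)u_j$. Then
\[
\|\tau^\phi(u)\|_{2\alpha}\lesssim[u]_\alpha^2,\qquad
\|\tau^\phi(u)-\tau^\phi(\tilde u)\|_{2\alpha}\lesssim([u]_\alpha+[\tilde u]_\alpha)\|u-\tilde u\|_\alpha .
\]
\end{lemma}

Our \emph{data} are a distribution $f\in\C^{\alpha-2}$ and a family $Q$ with
$\|Q\|_{2\alpha-2,2}<\infty$, which stands for the undefined product $V\circ W$. We compare $u$
with $V$ through the pair of sequences $R(u)=(r,r'')$ given by
\[
r_j:=u_j-V_j(\cdot,u),\qquad r''_j:=\partial_1^2u_j-(\partial_1^2V_j)(\cdot,u).
\]
Both vanish for $j=0$. We measure such pairs by $\|R\|_*:=\|r\|_{2\alpha}+\|r''\|_{2\alpha-2}$.
Since $\Delta_i\phi(u)=\tau_i^\phi+\phi'(u)(r_i+V_i(\cdot,u))$, we have for $i\sim j$
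\begin{equation}\label{split}
\Delta_ia(u)\,\partial_1^2u_j+\Delta_i\sigma(u)\,f_j=(V_iW_j)(\cdot,u)+\rho_{ij},
\end{equation}
where
\begin{equation}\label{rho}
\rho_{ij}:=\big(\tau^a_i+a'(u)r_i\big)\partial_1^2u_j+\big(\tau_i^\sigma+\sigma'(u)r_i\big)f_j
+a'(u)V_i(\cdot,u)\,r''_j .
\end{equation}
If $\|R\|_*<\infty$, then $\|\rho_{ij}\|=O(2^{i(2-3\alpha)})$. As $\alpha>\frac23$, the series
$\rho(u,R):=\sum_{i\sim j}\rho_{ij}$ converges uniformly. Summing \eqref{split} and replacing
$V\circ W$ by $Q$ leads to the following definition.

\begin{definition}\label{Dsol}
We call $u$ \emph{controlled} if $\|R(u)\|_*<\infty$, and then set
\[
\Theta(u):=E_u\cdot Q+\rho(u,R(u)).
\]
A \emph{solution} for the data $(f,Q)$ is a controlled function which satisfies
\begin{equation}\label{para}
\partial_2u=P\big(\Lambda(a(u),\partial_1^2u)+\Lambda(\sigma(u),f)+\Theta\big)
\end{equation}
with $\Theta=\Theta(u)$.
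\end{definition}

The main observation is that \eqref{para} determines $R(u)$ explicitly. For any $u$ and any
$\Theta\in\C^{2\alpha-2}$ put
\begin{align*}
e_j&:=\Theta_j+\com_j(a(u),\partial_1^2u)+\com_j(\sigma(u),f),\\
H_j(y,z)&:=e_j(y)+\big(a(u(y))-a(z)\big)\partial_1^2u_j(y)+\big(\sigma(u(y))-\sigma(z)\big)f_j(y).
\end{align*}
We define a pair of sequences $\cR(u,\Theta)$ by $\cR_0:=0$ and
\begin{equation}\label{cR}
\cR_j(x):=\int(G_j,\partial_1^2G_j)\big(x-y,a(u(x))\big)\,H_j(y,u(x))\,dy\qquad(j\ge1).
\end{equation}

\begin{lemma}\label{Lfreeze}
If $u$ and $\Theta\in\C^{2\alpha-2}$ satisfy \eqref{para}, then $R(u)=\cR(u,\Theta)$.
\end{lemma}

Formula \eqref{cR} makes sense whether or not the equation holds. Its continuity properties can
therefore be read off in fixed Banach spaces.

\begin{lemma}\label{Lbound}
Let $N\lesssim1$ be a bound for $\|u\|_\alpha$ and $\|f\|_{\alpha-2}$, and let
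$\rho:=\rho(u,\cR(u,\Theta))$. Then
\begin{equation}\label{b1}
\|\cR\|_*\lesssim\|\Theta\|_{2\alpha-2}+N^2,\qquad
\|\rho\|\lesssim N\big(\|\Theta\|_{2\alpha-2}+N^2\big).
\end{equation}
If $N$ bounds the norms of $u,f,\Theta$ and of a second triple $\tilde u,\tilde f,\tilde\Theta$, then
with $D:=\|u-\tilde u\|_\alpha+\|f-\tilde f\|_{\alpha-2}$,
\begin{equation}\label{b2}
\|\cR-\tilde\cR\|_*\lesssim\|\Theta-\tilde\Theta\|_{2\alpha-2}+ND,\qquad
\|\rho-\tilde\rho\|\lesssim N\big(\|\Theta-\tilde\Theta\|_{2\alpha-2}+D\big).
\end{equation}
\end{lemma}

These lemmas yield the deterministic result.

\begin{theorem}\label{Tdet}
The following holds if $\delta=\delta(\lambda,\alpha)\in(0,1]$ is small enough and $N_0\le\delta^2$.

i) If $\|f\|_{\alpha-2}\le N_0$ and $\|Q\|_{2\alpha-2,2}\le N_0^2$, there is exactly one solution with
$[u]_\alpha\le\delta$. It satisfies $\|u\|_\alpha\lesssim N_0$ and $\|R(u)\|_*\lesssim N_0^2$.

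ii) For two such sets of data,
\begin{align*}
\|u-\tilde u\|_\alpha&\lesssim\|f-\tilde f\|_{\alpha-2}+\|Q-\tilde Q\|_{2\alpha-2,1},\\
\|R(u)-\tilde R(\tilde u)\|_*&\lesssim N_0\|f-\tilde f\|_{\alpha-2}+\|Q-\tilde Q\|_{2\alpha-2,1}.
\end{align*}
\end{theorem}

For smooth $f$, subtracting a function of $z$ from $V\circ W$ produces exactly the counterterm.

\begin{corollary}\label{Csmooth}
Let $f$ be smooth and $Q=V\circ W-c$, where $c=c(z)$ is smooth and belongs to $C^2_b$. Every smooth
$u$ which satisfies
\begin{equation}\label{class}
\partial_2u=P\big(a(u)\partial_1^2u+\sigma(u)f-c(u)\big)
\end{equation}
is a solution for $(f,Q)$. Conversely, if $\delta=\delta(\lambda,\alpha)$ is small enough, every
solution for $(f,Q)$ with $[u]_\alpha\le\delta$ is smooth and satisfies \eqref{class}.
\end{corollary}

\section{Stochastic bounds}

We now let $f$ be Gaussian and assume \eqref{cov}. In stochastic estimates, constants may also
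depend on $\lambda_1,\lambda_2,\varphi$ and on the moment exponent $p<\infty$. The next lemma covers
all the random objects which we need.

\begin{lemma}\label{Lgauss}
Let $\kappa=\kappa(\lambda_1,\lambda_2,\alpha)>0$ be small enough. Let $m,m'$ be rapidly decaying
Fourier multipliers with
\[
|m(k)|\le(1+|k|)^{\kappa-2},\qquad|m'(k)|\le(1+|k|)^\kappa .
\]
Then $\langle\|m'f\|^p_{\alpha-2}\rangle\lesssim1$. If $\lambda_1>-\frac32$, then also
\[
\big\langle\|mf\circ m'f-\langle mf\circ m'f\rangle\|^p_{2\alpha-2}\big\rangle\lesssim1 .
\]
\end{lemma}

Let $V^\eps,W^\eps$ be the families \eqref{VW} associated with $f^\eps$. Blocks with disjoint
spectra are uncorrelated and $V_0^\eps=0$. Hence
$c^\eps=\langle V^\eps W^\eps\rangle=\langle V^\eps\circ W^\eps\rangle$, and the family
\[
Q^\eps:=V^\eps\circ W^\eps-c^\eps
\]
is centered.

\begin{proposition}\label{Pstoch}
Let $\lambda_1>-\frac32$. The random variables $\sup_{0<\eps\le1}\|f^\eps\|_{\alpha-2}$ and
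$\sup_{0<\eps\le1}\|Q^\eps\|_{2\alpha-2,2}$ have moments of all orders. Almost surely,
$(f^\eps,Q^\eps)$ converges in these norms, as $\eps\downarrow0$, to a limit $(f,Q)$ which does not
depend on $\varphi$.
\end{proposition}

\section{Proofs for the deterministic analysis}

\subsection{Proof of Theorem \ref{Tdet}}

We abbreviate $|\cdot|:=\|\cdot\|_{2\alpha-2}$, and note that $|\rho|\lesssim\|\rho\|$.

\step1 Reformulation. Consider the map $(u,\Theta)\mapsto(\Phi,\Psi)$ defined by
\begin{align*}
\Psi&:=E_u\cdot Q+\rho(u,\cR(u,\Theta)),\\
\Phi&:=L^{-1}\big(\Lambda(a(u)-a(0),\partial_1^2u)+\Lambda(\sigma(u),f)+\Psi\big).
\end{align*}
We claim that its fixed points are exactly the pairs $(u,\Theta(u))$ with $u$ a solution. Indeed,
since $\Lambda(1,g)=g$, a pair is fixed if and only if \eqref{para} holds and $\Theta=\Psi$. When
\eqref{para} holds, Lemmas \ref{Lfreeze} and \ref{Lbound} show that $u$ is controlled and that
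$\Psi=\Theta(u)$.

\step2 Estimates. Let $N\lesssim1$ bound $\|u\|_\alpha$ and $N_0$. We have
$\|a(u)-a(0)\|_\alpha\lesssim N$ and $\|\sigma(u)\|_\alpha\lesssim1$. So \eqref{com}, \eqref{EQ} and
\eqref{b1} give
\begin{equation}\label{size}
|\Psi|\lesssim N_0^2+N(|\Theta|+N^2),\qquad\|\Phi\|_\alpha\lesssim N_0+N^2+|\Psi| .
\end{equation}
Take a second pair and a second set of data, and suppose that $N$ also bounds
$\|\tilde u\|_\alpha$, $|\Theta|$ and $|\tilde\Theta|$. Then Lemma \ref{Lcomp} i), \eqref{com} and
\eqref{b2} give
\begin{equation}\label{lip}
\begin{aligned}
|\Psi-\tilde\Psi|&\lesssim\|Q-\tilde Q\|_{2\alpha-2,1}+N(|\Theta-\tilde\Theta|+D),\\
\|\Phi-\tilde\Phi\|_\alpha&\lesssim\|f-\tilde f\|_{\alpha-2}+ND+|\Psi-\tilde\Psi| .
\end{aligned}
\end{equation}

\step3 Contraction. On the closed ball $\{[u]_\alpha\le\delta,\ |\Theta|\le\delta\}$ we may take
$N\approx\delta$. By \eqref{size} the image of a point has norm $\lesssim\delta^2$. By \eqref{lip}
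with equal data, the map has Lipschitz constant $\lesssim\delta$. For small $\delta$ it therefore has
exactly one fixed point in the ball.

\step4 A priori bound and uniqueness. Let $u$ be any solution with $[u]_\alpha\le\delta$. Take
$\Theta=\Theta(u)$ and $N=\|u\|_\alpha+N_0\lesssim\delta$. Absorbing $N|\Theta|$ in the first
estimate of \eqref{size} gives $|\Theta|\lesssim N_0^2+N^3$. The second then gives
$N\lesssim N_0+N^2$. Hence $\|u\|_\alpha\lesssim N_0$ and $|\Theta|\lesssim N_0^2$, so that
$(u,\Theta)$ lies in the ball of Step 3. Finally, $\|R(u)\|_*\lesssim N_0^2$ by \eqref{b1}.

\step5 Stability. We apply \eqref{lip} to the two fixed points, with $N\approx N_0$. After
absorption,
\[
|\Theta-\tilde\Theta|\lesssim\|Q-\tilde Q\|_{2\alpha-2,1}+N_0D,\qquad
D\lesssim\|f-\tilde f\|_{\alpha-2}+\|Q-\tilde Q\|_{2\alpha-2,1}.
\]
Together with \eqref{b2}, this is part ii). \qed

\subsection{Proof of Corollary \ref{Csmooth}}

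\step1 Identification of the equation. The blocks of $V$ and $W$ decay faster than any power of
$2^{-j}$. Hence $u$ is controlled if and only if $u\in\C^{2\alpha}$, and
$E_u\cdot Q=(V\circ W)(\cdot,u)-c(u)$. For controlled $u$, summing \eqref{split} gives
\[
\Theta(u)=a(u)\circ\partial_1^2u+\sigma(u)\circ f-c(u).
\]
Thus the solutions are exactly the functions in $\C^{2\alpha}$ which satisfy \eqref{class}, where the
first product is that of Lemma \ref{Lprod}.

\step2 Regularity. Let $u$ be a solution with $[u]_\alpha\le\delta$, and put $b:=a(u)-a(0)$. The
operator $Aw:=L^{-1}(b\cdot\partial_1^2w)$ has norm $\lesssim\delta$ on $\C^{2\alpha}$ by Lemma
\ref{Lprod}, and on $\C^{2+\alpha}$ because $\C^\alpha$ is an algebra. We have
$u-Au=L^{-1}(\sigma(u)f-c(u))\in\C^{2+\alpha}$, so the Neumann series gives $u\in\C^{2+\alpha}$.

Suppose that all derivatives of $u$ of order at most $n$ lie in $\C^{2+\alpha}$, so that those of
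order $n+1$ lie in $\C^\alpha$. A derivative $w$ of order $n$ solves $w-Aw=L^{-1}h$, where $h$ and
its first derivatives lie in $\C^\alpha$. The difference quotients of $w$ then solve the same equation
with $h$ replaced by functions which are bounded in $\C^\alpha$. They are therefore bounded in
$\C^{2+\alpha}$. By induction, $u$ is smooth. \qed

\subsection{Proof of Lemma \ref{Lfreeze}}

For $j\ge1$, applying $\Delta_j$ to \eqref{para} gives
$\partial_2u_j=a(u)\partial_1^2u_j+\sigma(u)f_j+e_j$. For fixed $z$ we have
$(\partial_2-a(z)\partial_1^2)V_j(\cdot,z)=\sigma(z)f_j$. Subtracting, we obtain
\[
(\partial_2-a(z)\partial_1^2)\big(u_j-V_j(\cdot,z)\big)=H_j(\cdot,z).
\]
The function $u_j-V_j(\cdot,z)$ has spectrum in the $j$-th annulus. It therefore equals
$G_j(\cdot,a(z))*H_j(\cdot,z)$. We evaluate this identity and its second $x_1$-derivative at $x$, and
then choose $z=u(x)$. \qed

\subsection{Proof of Lemma \ref{Lbound}}

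\step1 Bounds on $\cR$. By Lemma \ref{Lcomp} i), $[a(u)]_\alpha+[\sigma(u)]_\alpha\lesssim N$, and
$a(u)$ and $\sigma(u)$ differ from $a(\tilde u)$ and $\sigma(\tilde u)$ by $\lesssim D$ in $\C^\alpha$.
Each term of $H_j$ other than $\Theta_j$ is bilinear in one of these functions and in
$\partial_1^2u$ or $f$. With \eqref{com} and the abbreviation
$B_j:=2^{j(2-2\alpha)}(1+2^jd(x,y))^\alpha$ we get
\begin{align*}
|H_j(y,u(x))|&\lesssim B_j\big(\|\Theta\|_{2\alpha-2}+N^2\big),\\
|H_j(y,u(x))-\tilde H_j(y,\tilde u(x))|&\lesssim B_j\big(\|\Theta-\tilde\Theta\|_{2\alpha-2}+ND\big).
\end{align*}
The kernels in \eqref{cR} have orders $-2$ and $0$. Replacing $u(x)$ by $\tilde u(x)$ changes them by
$D$ times kernels of the same orders. This proves the first estimates in \eqref{b1} and \eqref{b2}.

\step2 Bounds on $\rho$. Up to a factor $a'(u)$ or $\sigma'(u)$, which is bounded and changes by
$\lesssim D$, each term in \eqref{rho} is a product of two sequences.

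The first is $\tau^a$, $\tau^\sigma$ or $r$, measured in $\|\cdot\|_{2\alpha}$, or $r''$, measured in
$\|\cdot\|_{2\alpha-2}$. By Lemma \ref{Lcomp} ii) and Step 1, it has norm
$\lesssim\|\Theta\|_{2\alpha-2}+N^2$ and changes by $\lesssim\|\Theta-\tilde\Theta\|_{2\alpha-2}+ND$.

The second is $(\partial_1^2u_j)$ or $(f_j)$, measured in $\|\cdot\|_{\alpha-2}$, or $(V_i(\cdot,u))$,
measured in $\|\cdot\|_\alpha$. It has norm $\lesssim N$ and changes by $\lesssim D$.

In each product the two exponents add up to $3\alpha-2>0$. Summing the geometric series gives the
remaining estimates. \qed

\subsection{Proof of Lemma \ref{Lprod}}

Adding a constant to $w$ does not change $\com_j(w,g)$, so for the first estimate we may assume that
$w$ is mean-free. Then
\[
\Lambda(w,g)=\sum_n\big(S_{n-3}w\,g_n+w_n\,S_{n-3}g\big),
\]
and the $n$-th term has spectrum in $2^{n-2}\le|k|\le2^{n+2}$. Consequently
\[
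\com_j(w,g)=\sum_{|n-j|\le2}\Big(\Delta_j\big((S_{n-3}w-w)g_n+w_nS_{n-3}g\big)
+\big(\Delta_j(wg_n)-w\Delta_jg_n\big)\Big).
\]
Every term is $\lesssim2^{-j\alpha}[w]_\alpha\,2^{-js}\|g\|_s$. For the last bracket, write it as
$\int K_j(x-y)(w(y)-w(x))g_n(y)\,dy$, where $K_j$ is the kernel of $\Delta_j$. This proves the first
estimate in \eqref{com}, which implies the second.

If $s=2\alpha-2$ and $i\sim j$, then
$\|w_ig_j\|\lesssim2^{i(2-3\alpha)}\|w\|_\alpha\|g\|_s$, which is summable. We have used no property
of the product other than bilinearity and boundedness. \qed

\subsection{Proof of Lemma \ref{Lcomp}}

The first bound in i) is clear. The second follows from
$\phi(u)-\phi(\tilde u)=(u-\tilde u)\int_0^1\phi'(\tilde u+t(u-\tilde u))\,dt$. Taking the supremum over
$\phi$, we see that $E_u$ is bounded in $\C^\alpha$ with values in $(C^1_b)^*$, and that
$E_u-E_{\tilde u}$ has norm $\lesssim\|u-\tilde u\|_\alpha$ with values in $(C^2_b)^*$. Now
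\eqref{EQ} follows from Lemma \ref{Lprod}.

For ii), the kernel $K_j$ of $\Delta_j$ has integral zero when $j\ge1$. Taylor's formula gives
\[
\tau_j^\phi(u)(x)=\int K_j(x-y)\,(u(y)-u(x))^2\int_0^1(1-t)\,\phi''\big((1-t)u(x)+tu(y)\big)\,dt\,dy .
\]
Both bounds follow, since $K_j$ has order $0$ and $\phi''$ is bounded and Lipschitz. \qed

\section{Proofs of the stochastic bounds}

\subsection{Proof of Lemma \ref{Lgauss}}

\step1 Reduction to second moments. Let $Y$ be a stationary periodic field in the first or second
Wiener chaos. We claim that for $s<s'$
\begin{equation}\label{mom}
\langle\|Y\|_s^p\rangle^{1/p}\lesssim\sup_l2^{ls'}\langle|Y_l(0)|^2\rangle^{1/2}.
\end{equation}
It suffices to consider large $p$. H\"older's inequality applied to $Y_l=S_{l+1}Y_l$ gives Bernstein's
inequality $\|Y_l\|^p\lesssim2^{3l}\int_{[0,1)^2}|Y_l|^p$. In a chaos of fixed order, the $L^p$-norm is
bounded by a constant times the $L^2$-norm \cite[Theorem 5.10]{J}. Hence
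\[
\langle\|Y\|_s^p\rangle\le\sum_l2^{lsp}\langle\|Y_l\|^p\rangle
\lesssim\sum_l2^{l(sp+3)}\langle|Y_l(0)|^2\rangle^{p/2},
\]
which gives \eqref{mom} when $p(s'-s)>3$.

\step2 The linear term. Since $\lambda_1<1$ and $\lambda_2<2$,
\[
\langle|\Delta_lm'f(0)|^2\rangle\lesssim2^{2\kappa l}\sum_{|k|\le2^{l+1}}\hat C(k)
\lesssim2^{l(2\kappa+3-\lambda_1-\lambda_2)}=2^{2l(2-\alpha'+\kappa)} .
\]
For $\kappa<\alpha'-\alpha$, the first claim follows from \eqref{mom}.

\step3 The quadratic term. Let $Y$ be the centered resonant product and let
$\omega(k,k'):=\sum_{i\sim j}\hat\Delta_i(k)\hat\Delta_j(k')$. This function takes values in $[0,1]$
and vanishes unless $1+|k|\approx1+|k'|$. We have
$Y_l(0)=\sum_{k,k'}A(k,k')(Z_kZ_{k'}-\langle Z_kZ_{k'}\rangle)$ with
\[
A(k,k')=\hat\Delta_l(k+k')\,\omega(k,k')\,m(k)m'(k')\,\big(\hat C(k)\hat C(k')\big)^{1/2}.
\]
By Wick's formula,
\begin{equation}\label{wick}
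\langle|Y_l(0)|^2\rangle=\sum_{k,k'}A(k,k')\,\overline{\big(A(k,k')+A(k',k)\big)}
\le2\sum_{k,k'}|A(k,k')|^2 .
\end{equation}
Choose $\mu_1\in(\frac12,1)$ and $\mu_2\in(1,2)$ such that $\mu_1\ge\lambda_1$, $\mu_2\ge\lambda_2$ and
\[
\theta:=\mu_1+\mu_2-\lambda_1-\lambda_2<2 .
\]
This is possible because $(\frac12-\lambda_1)_++(1-\lambda_2)_+<2$. The latter follows from
$\lambda_1>-\frac32$ together with $\lambda_2>-1$ and $\lambda_1+\lambda_2>0$, both of which are implied
by \eqref{cov}. With $w(k):=(1+|k_1|)^{-\mu_1}(1+|k_2|)^{-\mu_2/2}$ we then have
$\hat C(k)\lesssim(1+|k|)^\theta w(k)$.

On the support of $A$ we have $1+|k|\approx1+|k'|\gtrsim2^l$. If $\theta+2\kappa\le2$, it follows that
\[
\sum_{k,k'}|A(k,k')|^2\lesssim2^{l(2\theta+4\kappa-4)}\sum_{|n|\le2^{l+1}}(w*w)(n).
\]
For $\frac12<\mu<1$, the convolution of $(1+|n|)^{-\mu}$ with itself on $\Z$ is
$\lesssim(1+|n|)^{1-2\mu}$. Using this in each variable, we bound the last sum by
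$2^{l(6-2\mu_1-2\mu_2)}$. Altogether
$\langle|Y_l(0)|^2\rangle\lesssim2^{2l(2-2\alpha'+2\kappa)}$, and \eqref{mom} gives the second
claim. \qed

\subsection{Proof of Proposition \ref{Pstoch}}

\step1 Moments at fixed $\eps$. The family $Q^\eps(\cdot,z)$ is a sum of two terms. Each is the
product of a function of $z$ in $C^2_b$ with $q^\eps(\cdot,a(z))$, where $q^\eps(\cdot,a_0)$ is the
centered version of $v^\eps\circ f^\eps$ or of $v^\eps\circ\partial_1^2v^\eps$. For $k\ne0$, the symbol
$(ik_2+a_0k_1^2)^{-1}$ and its $a_0$-derivatives are $\lesssim(1+|k|)^{-2}$. Moreover
\begin{equation}\label{deps}
|\hat\varphi_\eps(k)|\lesssim1,\qquad
|\eps\partial_\eps\hat\varphi_\eps(k)|\lesssim\min\{1,\eps^{1/4}|k|\}\le\eps^{\kappa/4}|k|^\kappa .
\end{equation}
By Leibniz's rule, $\partial_{a_0}^nq^\eps$ and $\eps^{1-\kappa/4}\partial_\eps\partial_{a_0}^nq^\eps$ are
thus finite sums of bounded multiples of the products in Lemma \ref{Lgauss}.

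The supremum over $a_0\in[\lambda,\frac1\lambda]$ of the first two derivatives is bounded by the
integral of the first three, and of the function itself. Minkowski's inequality therefore gives
\[
\langle\|Q^\eps\|_{2\alpha-2,2}^p\rangle^{1/p}\lesssim1,\qquad
\langle\|\partial_\eps Q^\eps\|_{2\alpha-2,2}^p\rangle^{1/p}\lesssim\eps^{\kappa/4-1}.
\]
The same bounds hold for $f^\eps$ in $\C^{\alpha-2}$.

\step2 Conclusion. By Step 1, $\int_0^1\|\partial_\eps Q^\eps\|_{2\alpha-2,2}\,d\eps$ has moments of all
orders. Since $Q^\eps=Q^1-\int_\eps^1\partial_tQ^t\,dt$, this gives both the uniform bound and the
almost sure convergence. The argument for $f^\eps$ is the same.

For a second kernel $\tilde\varphi$, the difference $\hat\varphi_\eps-\hat{\tilde\varphi}_\eps$ obeys the
second bound in \eqref{deps}. As in Step 1 we obtain
$\langle\|Q^\eps-\tilde Q^\eps\|_{2\alpha-2,2}\rangle\lesssim\eps^{\kappa/4}$, so the two limits agree
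almost surely. \qed

\section{Proofs of Theorems \ref{T1} and \ref{T2} and of Proposition \ref{Pfalse}}

\subsection{Proof of Theorem \ref{T1}}

Take $\delta$ as in Theorem \ref{Tdet} and Corollary \ref{Csmooth}, and set
\[
\eta_0:=\delta^2\Big(1+\sup_\eps\|f^\eps\|_{\alpha-2}+\sup_\eps\|Q^\eps\|_{2\alpha-2,2}^{1/2}\Big)^{-1}.
\]
By Proposition \ref{Pstoch}, $\eta_0^{-1}$ has moments of all orders. For $\eta\le\eta_0$, the data
$(\eta f^\eps,\eta^2Q^\eps)$ and their limit $(\eta f,\eta^2Q)$ satisfy the assumptions of Theorem
\ref{Tdet} with $N_0=\delta^2$. Let $u^\eps$ and $u$ be the corresponding solutions.

By Corollary \ref{Csmooth} with $c=\eta^2c^\eps$, the function $u^\eps$ is the only smooth mean-free
solution of \eqref{ren} with $[u^\eps]_\alpha\le\delta$. By Theorem \ref{Tdet} ii) and Proposition
\ref{Pstoch}, $\|u^\eps-u\|_\alpha\to0$. The limit is determined by $(\eta f,\eta^2Q)$, so it does not
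depend on $\varphi$. \qed

\subsection{Proof of Theorem \ref{T2}}

By Lemma \ref{Lprod} and Proposition \ref{Pstoch}, the renormalized products
$V^\eps W^\eps-c^\eps$ converge to $\Pi:=\Lambda(V,W)+Q$. The products $\diamond$ in the theorem are
those built from $(\eta f,\eta^2\Pi)$. By Lemma \ref{Lsame}, the functions described in the theorem
are exactly the solutions for $(\eta f,\eta^2Q)$ with $[u]_\alpha\le\delta$. By Theorem \ref{Tdet}, $u$
is the only one. \qed

\subsection{Proof of Proposition \ref{Pfalse}}

Here $\alpha<\alpha'<\frac34$, because $\lambda_1\le-\frac32$ and $\lambda_2<2$. We take
$\hat C(k)=|k_1|^{3/2}$ if $k_2=0$ and $\hat C(k)=0$ otherwise, which satisfies \eqref{cov}. We take
$a\equiv1$, and we let $\sigma$ be smooth, compactly supported and equal to a small positive multiple
of $\sqrt{2+z}$ on $[-1,1]$. On this interval $\sigma'\sigma$ is a constant $\gamma>0$.

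Let $q^\eps$ be the centered version of $v^\eps(\cdot,1)\circ f^\eps$, let $X^\eps$ be its Fourier
coefficient at $(2\pi,0)$, and put $\ell:=(\log\frac1\eps)^{1/2}$.

\step1 Size of the product. We claim that for small $\eps$
\begin{equation}\label{blow}
\langle\|f^\eps\|_{\alpha-2}\rangle\lesssim1,\qquad
\langle\|q^\eps\|_{2\alpha-2}\rangle\lesssim\ell,\qquad
\langle|X^\eps|^2\rangle\gtrsim\ell^2 .
\end{equation}
The first bound is contained in Lemma \ref{Lgauss}. For the second we use \eqref{wick}. For each $k$
there are $\lesssim2^l$ relevant values of $k'$, so
\[
\langle|q_l^\eps(0)|^2\rangle\lesssim2^l\sum_{k_1\ne0}|k_1|^{-1}|\hat\varphi_\eps(k_1,0)|^2\lesssim2^l\ell^2 .
\]
Now \eqref{mom} applies, since $2\alpha-2<-\frac12$. For the third bound we use the identity in
\eqref{wick}, with $\hat\Delta_l$ replaced by the indicator function of $(2\pi,0)$. All terms are then
non-negative. For $k=(2\pi n,0)$ and $k'=(2\pi(1-n),0)$ with $n\ge2$ we have $\omega(k,k')=1$. This
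term contributes $\gtrsim1/n$ as long as $n$ is below a small multiple of $\eps^{-1/4}$.

\step2 A necessary condition for solvability. Suppose that \eqref{ren} has a smooth mean-free solution
$u$ with $[u]_\alpha\le1$, and that $\eta\|f^\eps\|_{\alpha-2}$ is below a small constant. We claim that
\begin{equation}\label{nec}
\eta^2|X^\eps|\lesssim1+\eta^3\|f^\eps\|_{\alpha-2}\|q^\eps\|_{2\alpha-2}.
\end{equation}
Indeed, by Corollary \ref{Csmooth}, $u$ is a solution for $(\eta f^\eps,\eta^2Q^\eps)$. As $\|u\|\le1$, we
have $\Theta(u)=\gamma\eta^2q^\eps+\rho$. As $a$ is constant, only the middle term of \eqref{rho} is
present. So Lemma \ref{Lcomp}, Lemma \ref{Lfreeze} and \eqref{b1} give
$\|\rho\|\lesssim\eta\|f^\eps\|_{\alpha-2}(1+\|\Theta(u)\|_{2\alpha-2})$. After absorption,
\[
\|\rho\|\lesssim\eta\|f^\eps\|_{\alpha-2}\big(1+\eta^2\|q^\eps\|_{2\alpha-2}\big).
\]
On the other hand, \eqref{para} and \eqref{com} give $\|P\Theta(u)\|_{\alpha-2}\lesssim1$. Taking the
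Fourier coefficient of $\Theta(u)$ at $(2\pi,0)$ yields \eqref{nec}.

\step3 Conclusion. Suppose that $\eta_0$ exists, and choose $\eta=\ell^{-1/3}$. With probability tending
to one as $\eps\downarrow0$, Step 2 applies and gives
\[
\ell^{-1}|X^\eps|\lesssim\ell^{-1/3}\big(1+\|f^\eps\|_{\alpha-2}\,\ell^{-1}\|q^\eps\|_{2\alpha-2}\big).
\]
By \eqref{blow}, $X^\eps/\ell$ then tends to zero in probability. But $X^\eps$ lies in the second chaos,
so $\langle|X^\eps|^4\rangle\lesssim\langle|X^\eps|^2\rangle^2$. By \eqref{blow} and the Paley--Zygmund
inequality, $|X^\eps|/\ell$ exceeds a positive constant with probability bounded away from zero. This is
a contradiction. \qed

\appendix
\section{Comparison with modelled functions}

We translate between Definition \ref{Dsol} and the notions of \cite{OW}. Let $\psi_T$ be the kernel with
symbol $e^{-T|k|^4}$. Let $\Pi$ be a family which stands for the full product $VW$. In the notation of
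\cite{OW},
\[
\Pi(\cdot,z)=(\sigma'\sigma)(z)\,v(\cdot,a(z))\diamond f
+(a'\sigma^2)(z)\,v(\cdot,a(z))\diamond\partial_1^2v(\cdot,a(z)).
\]
We put $Q:=\Pi-\Lambda(V,W)$.

\begin{definition}\label{Dmod}
A function $u$ is \emph{modelled after $v$}, with constant $M$, if for some function $\nu$
\[
|u(y)-u(x)-h^x(y)|\le Md^{2\alpha}(x,y),\qquad h^x(y):=V(y,z)-V(x,z)+\nu(x)(y-x)_1,
\]
where $z=u(x)$. In this case we set
\[
\Gamma^x:=a(z)\partial_1^2u+\sigma(z)f+\Pi(\cdot,z)+\big(\nu(x)(\cdot-x)_1-V(x,z)\big)W(\cdot,z),
\]
and $a(u)\diamond\partial_1^2u+\sigma(u)\diamond f$ denotes the distribution $F$ for which
\begin{equation}\label{germ}
\lim_{T\downarrow0}\,\sup_x\big|\psi_T*(F-\Gamma^x)(x)\big|=0 .
\end{equation}
\end{definition}

There is clearly at most one such $F$. In \cite{OW} the products are introduced in two stages.
Corollary 3.4 there characterizes $\sigma(u)\diamond f$ and, uniformly in $a_0$,
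$a(u)\diamond\partial_1^2v(\cdot,a_0)$. Lemma 3.5 there characterizes $a(u)\diamond\partial_1^2u$.
Inserting the first characterization into the second and adding the two products gives \eqref{germ}.

\begin{lemma}\label{Lloc}
Let the functions $U^x\in\C^\alpha$ satisfy $[U^x-U^y]_\alpha\le Md^\alpha(x,y)$, and
$|U_j^x(x)|\le M2^{-2\alpha j}$ for $j\ge1$. Then with $\nu(x):=\sum_j\partial_1U^x_j(x)$,
\[
|U^x(y)-U^x(x)-\nu(x)(y-x)_1|\lesssim Md^{2\alpha}(x,y).
\]
\end{lemma}

\subsection*{Proof of Lemma \ref{Lloc}}
Writing $U^x=U^y+(U^x-U^y)$, we get $|U_j^x(y)|\lesssim M2^{-\alpha j}(2^{-j}+d(x,y))^\alpha$ for $j\ge1$.
Since $U^x_j=S_{j+1}U^x_j$, the same bound holds for $\partial_1^m\partial_2^nU_j^x$ with an additional
factor $2^{j(m+2n)}$. Let $t=d(x,y)$. By Taylor's formula, a block with $2^{-j}\ge t$ contributes
$\lesssim Mt^22^{j(2-2\alpha)}$. Each of the other blocks contributes
$\lesssim M(2^{-\alpha j}t^\alpha+2^{j(1-2\alpha)}t)$. As $1<2\alpha<2$, both sums are
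$\lesssim Mt^{2\alpha}$. \qed

\begin{lemma}\label{Lsame}
Let $f\in\C^{\alpha-2}$ and $\|Q\|_{2\alpha-2,2}<\infty$. A mean-free $u$ with $[u]_\alpha\le1$ is modelled
after $v$ if and only if it is controlled. In this case \eqref{germ} holds for
\[
F=\Lambda(a(u),\partial_1^2u)+\Lambda(\sigma(u),f)+\Theta(u).
\]
\end{lemma}

\subsection*{Proof of Lemma \ref{Lsame}}
In this proof, constants may depend on $u$ and on the data.

\step1 Equivalence. If $u$ is modelled, we test $u-u(x)-h^x$ at $x$ with the kernels of $\Delta_j$ and
$\partial_1^2\Delta_j$. For $j\ge1$ these annihilate affine functions, so $u$ is controlled. The converse
is Lemma \ref{Lloc} for $U^x=u-V(\cdot,u(x))$.

\step2 Truncation. Fix $x$ and $z=u(x)$, and write $h=h^x$. We claim that
\begin{equation}\label{low}
|S_n(F-\Gamma^x)(y)|\lesssim2^{n(2-3\alpha)}(1+2^nd(x,y))^4\qquad(n\ge0).
\end{equation}
Let $n\ge2$, and let $w\circ_ng$ be the part of $w\circ g$ with $i,j\le n$. If $i\not\sim j$ and
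$\max\{i,j\}>n$, then $S_{n-2}(w_ig_j)=0$. Therefore
\[
S_{n-2}\Lambda(w,g)=S_{n-2}(S_nw\,S_ng-w\circ_ng).
\]
We apply this to the two terms $\Lambda$ in $F$, to $E_u\cdot Q$, and to $\Pi=\Lambda(V,W)+Q$. We also use
\eqref{split}, and the facts that $S_n$ fixes affine functions and that multiplication by them does not
enlarge the spectrum. This gives $S_{n-2}(F-\Gamma^x)=S_{n-2}(I_1+I_2+I_3)$, where
\begin{align*}
I_1&=S_n\big(a(u)-a(z)-a'(z)h\big)\,S_n\partial_1^2u
+S_n\big(\sigma(u)-\sigma(z)-\sigma'(z)h\big)\,S_nf\\
&\qquad+a'(z)\,S_nh\;S_n\partial_1^2(u-z-h),\\
I_2&=\big(S_nE_u-E_u(x)\big)S_nQ-\big(E_u-E_u(x)\big)(V\circ_nW),\\
I_3&=\sum_{i\sim j,\ \max\{i,j\}>n}\big(\rho_{ij}+(E_u)_iQ_j\big).
\end{align*}
The three brackets in $I_1$ are $O(d^{2\alpha}(x,\cdot))$, by modelledness and Taylor's formula. Moreover
$|h|\lesssim d^\alpha(x,\cdot)+d^{2\alpha}(x,\cdot)$. In $I_2$, the linear forms have norm
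$\lesssim(2^{-n}+d(x,\cdot))^\alpha$ in $(C^1_b)^*$, and they act on families of size
$\lesssim2^{n(2-2\alpha)}$ in $C^1_b$. Finally, $I_3$ is the tail of a geometric series. Each of the three
terms is thus bounded by the right-hand side of \eqref{low}, and convolution with the kernel of $S_{n-2}$
preserves this bound.

\step3 Change of kernel. Choose $m$ with $2^{-4m}\approx T$. Then
\[
\psi_T*(F-\Gamma^x)=S_m\psi_T*S_{m+1}(F-\Gamma^x)+\sum_{n>m}\Delta_n\psi_T*S_{n+1}(F-\Gamma^x).
\]
By scaling, $S_m\psi_T$ has order $0$, and
\begin{equation}\label{psi}
\int|\Delta_n\psi_T(y)|\,(1+2^nd(y,0))^4\,dy\lesssim(1+2^{4n}T)^{-1}\qquad(n\ge1).
\end{equation}
Hence \eqref{low} gives $|\psi_T*(F-\Gamma^x)(x)|\lesssim2^{m(2-3\alpha)}$, which tends to zero with $T$. \qed

\medskip

We finally recover \cite[Theorem 3.9]{OW}. By the chain rule and the triangle inequality, its hypotheses
imply the following ones up to a constant.

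\begin{corollary}\label{COW}
Let $N_0$ be small, depending on $\lambda$ and $\alpha$.

i) Suppose that for $T\le1$, $z\in\R$ and $n\le2$
\[
\|\psi_T*f\|\le N_0T^{\frac{\alpha-2}4},\qquad
\|\partial_z^n(V\,\psi_T*W-\psi_T*\Pi)\|\le N_0^2T^{\frac{2\alpha-2}4}.
\]
Then there is exactly one mean-free $u$ with $[u]_\alpha\le\delta$ which is modelled after $v$ and solves
$\partial_2u=P(a(u)\diamond\partial_1^2u+\sigma(u)\diamond f)$. It satisfies $\|u\|_\alpha\lesssim N_0$ and
$M\lesssim N_0^2$.

ii) Take two such sets of data. Suppose that, for $n\le1$, the differences of the two expressions in i)
obey the same bounds with $N_1$ and $N_0N_1$ in place of $N_0$ and $N_0^2$. Then
$\|u-\tilde u\|_\alpha\lesssim N_1$ and
\[
\big|\big(u(y)-u(x)-h^x(y)\big)-\big(\tilde u(y)-\tilde u(x)-\tilde h^x(y)\big)\big|
\lesssim N_0N_1d^{2\alpha}(x,y).
\]
\end{corollary}

\subsection*{Proof of Corollary \ref{COW}}
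For $T=2^{-4j}$ we can write $\Delta_jg=K_j*\psi_T*g$, with kernels $K_j$ of order $0$. Hence
$\|f\|_{\alpha-2}\lesssim N_0$, and
\[
Q_j=K_j*(\psi_T*\Pi-V\,\psi_T*W)+\big(K_j*(V\,\psi_T*W)-V\,K_j*\psi_T*W\big)-\com_j(V,W).
\]
By \eqref{psi}, $\psi_T*W$ has size $\lesssim2^{j(2-\alpha)}\|W\|_{\alpha-2,2}$ in $C^2_b$. So the last two
terms are bilinear in $(V,W)$ and of size $\lesssim2^{j(2-2\alpha)}\|V\|_{\alpha,2}\|W\|_{\alpha-2,2}$. It
follows that $\|Q\|_{2\alpha-2,2}\lesssim N_0^2$. In the same way, in case ii),
$\|f-\tilde f\|_{\alpha-2}\lesssim N_1$ and $\|Q-\tilde Q\|_{2\alpha-2,1}\lesssim N_0N_1$.

Theorem \ref{Tdet} and Lemma \ref{Lsame} now give existence, uniqueness and the bounds in $\C^\alpha$. For
the remaining two bounds we apply Lemma \ref{Lloc} to $U^x=u-V(\cdot,u(x))$ and to $U^x-\tilde U^x$. Its
hypotheses hold with constants $\lesssim N_0^2$ and $\lesssim N_0N_1$ respectively, by Lemma \ref{Lcomp} i)
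and the bounds on $R$ in Theorem \ref{Tdet}. \qed

\end{document}
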